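\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\title{Burghelea's conjecture and geodesic normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}
\newcommand{\id}{{\rm id}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\hd}{{\rm hd}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
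\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\begin{abstract}
We prove Burghelea's conjecture on the periodic cyclic homology of group rings for groups of finite rational dimension with a geodesic combing, in particular for shortlex automatic ones. We also show that a finite complete rewriting system which never increases length implies both finite rational dimension and the conjecture. Hence Thompson's groups have no such system.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The cyclic homology of a group ring $\Q G$ was determined in 1985 by D.~Burghelea~\cite{Burghelea}. It is a direct sum over the conjugacy classes of $G$, that is, over the components of the free loop space of $BG$. For an element $g$ of infinite order with centralizer $C_g$, the summand is the rational homology of
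$$
   N_g:=C_g/\langle g\rangle ,
$$
and Connes' periodicity operator $S$ acts on it as the Gysin map of this central extension. Burghelea conjectured that
$$
   T_*(g):=\varprojlim_S H_{*+2k}(N_g;\Q)
$$
vanishes for all such $g$ whenever $G$ has a finite classifying space. Following Engel and Marcinkowski~\cite{EM}, we say that an arbitrary group {\em satisfies Burghelea's conjecture} if all these limits vanish. Some hypothesis is needed, since there are counterexamples of type $F_\infty$~\cite{EM}.

The conjecture is known for linear groups in characteristic zero of finite rational dimension and for groups of rational cohomological dimension two (Eckmann~\cite{Eckmann}), for hyperbolic and arithmetic groups (Ji~\cite{Ji}), and for CAT(0) groups of finite rational dimension, systolic groups, mapping class groups and $3$-manifold groups (Engel and Marcinkowski~\cite{EM}). These results rest on information about centralizers. The best known consequence of the conjecture, the Bass trace conjecture, was recently proved for all groups by OpenAI~\cite{OpenAI}. That proof needs no information about centralizers, but it applies to the explicit cycles defined by an idempotent matrix and not to an arbitrary element of $T_*(g)$.

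In this paper we treat arbitrary classes, for groups with good geodesics. Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:combing}) says that if $G$ has a geodesic combing and finite rational cohomological dimension $\cd_\Q G$, then the rational homological dimension of $N_g$ satisfies
\begin{equation}\label{eq:main}
   \hd_\Q N_g\leq \cd_\Q G-1
\end{equation}
for every $g$ of infinite order. This settles Burghelea's conjecture for shortlex automatic groups, and more generally for groups with a geodesic automatic structure. The same bound holds, with no assumption on the dimension, for groups acting properly and cocompactly on a proper uniquely geodesic space (Proposition~\ref{prop:unique}).

Our second result concerns rewriting systems. By the theorem of Anick, Groves and Squier, a group with a finite complete rewriting system has a classifying space with finitely many cells in each dimension (see~\cite{Anick,Brown}), but this space usually has cells in all dimensions. We show (Theorem~\ref{thm:rewriting}) that if no rule increases the length, or a weighted length, then
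$$
   \cd_\Q G<\infty
$$
and~\eqref{eq:main} holds. It is a well-known question whether Thompson's group $F$ has a finite complete rewriting system, see~\cite{CGHJS}. Systems that do not increase length were excluded for the standard generators by the failure of almost convexity~\cite{HM,CT}. Corollary~\ref{cor:Thompson} excludes them for every finite generating set, and likewise for the groups $T$ and $V$.

The proofs combine two steps. The first (Theorem~\ref{thm:compress}) shows that for large $n$, an $n$-cycle is null-homologous if each of its simplices lies on a path of length $O(n)$. This principle is due to~\cite{OpenAI}, where it is proved for trivial coefficients and connected vertex sets by the method of Papasoglu~\cite{Papasoglu}. We need it for all coefficient modules and for vertex sets with gaps, and we give a different, short proof based on the Lov\'asz local lemma. The second step inverts $S$ by a zigzag in the $(b,B)$-complex whose terms grow in length by a bounded {\em additive} amount at each stage. A zigzag of this kind, with norms in place of lengths, was used by Khalkhali~\cite{Khalkhali} to compare entire and periodic cyclic cohomology.

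We do not prove Burghelea's conjecture for all groups with a finite classifying space, nor do we exclude rewriting systems for $F$ that increase length. Remark~\ref{rem:limits} explains where the method stops.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cycles of linear length}\label{sec:linear}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section contains the vanishing theorem on which both results depend. It concerns free actions on graphs and involves no cyclic homology.

\subsection{The complex of tuples}

For a set $Y$, let $E_m(Y)$ be the $\Q$-vector space with basis the tuples $y=(y_0,\dots,y_m)$ in $Y$. We call $m$ the {\em degree} of $y$, and we let the empty tuple span $E_{-1}(Y)=\Q$. The differential is $\p=\sum_i(-1)^i\p_i$, where $\p_i$ deletes $y_i$. Concatenation of tuples satisfies
\begin{equation}\label{eq:Leibniz}
   \p(y*z)=\p y*z+(-1)^{m+1}y*\p z,\qquad y\in E_m(Y).
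\end{equation}
If a group $H$ acts freely on $Y\neq\emptyset$, then $E(Y)$ is a free resolution of $\Q$ over $\Q H$. So in degrees $\geq0$ the complex $M\otimes_HE(Y)$ computes $H_*(H;M)$, for each right $\Q H$-module $M$.

By a {\em morphism} of augmented complexes we mean an equivariant chain map which is the identity in degree $-1$. Any two morphisms from a projective complex to an acyclic one are equivariantly homotopic. An example of a morphism is the antisymmetrization
$$
   \Alt(y):=\frac1{(m+1)!}\sum_{\pi}{\rm sign}(\pi)\,(y_{\pi(0)},\dots,y_{\pi(m)}).
$$

Now let $Y$ be the vertex set of a connected graph with path metric $d$. The {\em length} $\ell(y)$ of a tuple is the length of a shortest edge path visiting all its entries, in any order. The tuples of degree at most $n$ and length at most $L$ span a subcomplex $F^{n,L}\subset E(Y)$.

\begin{theorem}\label{thm:compress}
For all integers $D\geq2$ and $c\geq1$ there exists $n_0$ with the following property. Let $Y$ be a connected graph of valence at most $D$, let $H$ act on it by automorphisms and freely on vertices, and let $n\geq n_0$. Then there exists a morphism $\Phi:F^{n,cn}\to E(Y)$ which vanishes in degree $n$.
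\end{theorem}

Since $\Phi$ is homotopic to the inclusion, this implies

\begin{corollary}\label{cor:vanish}
In the situation of Theorem~\ref{thm:compress}, for every right $\Q H$-module $M$, each $n$-cycle in $M\otimes_HF^{n,cn}$ represents zero in $H_n(H;M)$. \hfill$\square$
\end{corollary}

A connected set of $n+1$ vertices is visited by a path of length $2n$. So the case $c=2$ with trivial coefficients recovers the vanishing theorem in~\cite[Section 2]{OpenAI}.

To prove the theorem, we will divide the simplices into cells labelled by vertices of $Y$, in such a way that no $n+1$ cells meet. The cells are Voronoi cells with exponentially distributed shifts, as in Miller, Peng and Xu~\cite{MPX}. The local lemma has been applied to random partitions of metric spaces before, for example in~\cite{GKL}.

\subsection{Random cells}

The following estimate does not depend on the number of competing functions. Its factor $n^{n/2}/n!$ has the same origin as the constant in Gromov's smoothing inequality~\cite{Gromov}.

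\begin{lemma}\label{lem:ties}
Let $f_z$, $z\in Z$, be finitely many affine functions on
$$
   \Delta=\{q\in\R^n\mid 1\geq q_1\geq\dots\geq q_n\geq0\}
$$
with $|\p f_z/\p q_i|\leq\ell_i$. Let $\xi_z$ be independent exponential random variables of rate $\lambda$. Then the probability that, for some $q\in\Delta$, the maximum of the numbers $\xi_z-f_z(q)$ is attained by at least $n+1$ indices is at most
$$
   \lambda^n(n+1)^{(n+1)/2}\,\frac{\ell_1\cdots\ell_n}{n!}.
$$
\end{lemma}

\begin{proof}
Let $\rho$ be the density of $\xi_z$ and put $Q(s):=\PP(\xi_z>s)$. Then $\rho\leq\lambda Q$ on all of $\R$. For $I\subset Z$ with $|I|=n+1$, let $A_I$ be the event that there exists $(s,q)\in\R\times\Delta$ with
$$
   \xi_z=s+f_z(q)\quad\text{for }z\in I,\qquad \xi_z\leq s+f_z(q)\quad\text{for }z\notin I.
$$
By Hadamard's inequality, the determinant of the affine map $(s,q)\mapsto(s+f_z(q))_{z\in I}$ has absolute value at most $J:=(n+1)^{(n+1)/2}\ell_1\cdots\ell_n$. If the determinant is zero, then $\PP(A_I)=0$. Otherwise a change of variables gives
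$$
   \PP(A_I)\leq J\int_\Delta\int_\R\ \prod_{z\in I}\rho\bigl(s+f_z(q)\bigr)\prod_{z\notin I}\Bigl(1-Q\bigl(s+f_z(q)\bigr)\Bigr)ds\,dq.
$$
Choose $z_I\in I$ and bound the other $n$ factors $\rho$ by $\lambda Q$. The inner integral becomes $\lambda^n$ times the probability that, among the numbers $\xi_z-f_z(q)$, those indexed by $I\setminus\{z_I\}$ are the $n$ largest and the one indexed by $z_I$ comes next. For fixed $q$ and different $I$, these events are disjoint up to null sets. Hence $\sum_I\PP(A_I)\leq J\lambda^n{\rm vol}(\Delta)=J\lambda^n/n!$.
\end{proof}

{\bf The bad events. }
Let $Y$, $H$, $D$ and $c$ be as in Theorem~\ref{thm:compress}, and set
$$
   L:=cn,\qquad\lambda:=10\log D,\qquad\Om:=[0,L]^Y.
$$
A ball of integer radius $R$ in $Y$ has at most $D^{R+1}$ vertices. We write $Z(v)$ for the ball of radius $3L$ around $v$. Given $\om\in\Om$, a tuple $y$ of degree $m$ with $\ell(y)\leq L$, and a point $p=(p_0,\dots,p_m)$ of the standard simplex $\Delta^m$, we put
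$$
   u_z(p):=\om_z-\sum_ip_i\,d(y_i,z),\qquad u(p):=\max_{z\in Y}u_z(p).
$$
All entries of $y$ lie within distance $L$ of $y_0$. Therefore $u_{y_0}(p)\geq-L$, while $u_z(p)\leq-L-1$ for $z\notin Z(y_0)$. So the maximum exists, and every $z$ with $u_z(p)>u(p)-1$ lies in $Z(y_0)$. For the same reason,
\begin{equation}\label{eq:Lip}
   |u_z(p)-u_z(p')|\leq L\|p-p'\|_1.
\end{equation}

Fix $0<\eps\leq1$. For $v\in Y$, let $A_v\subset\Om$ be the set of all $\om$ for which there exist a tuple $y$ of degree $n$ with
\begin{equation}\label{eq:ordered}
   y_0=v,\qquad\sum_{i=1}^nd(y_{i-1},y_i)\leq L,
\end{equation}
and a point $p\in\Delta^n$, such that $u_z(p)>u(p)-\eps$ for at least $n+1$ vertices $z$. The set $A_v$ is open, it depends only on the coordinates in $Z(v)$, and $hA_v=A_{hv}$ for $h\in H$. The ball $Z(v)$ meets $Z(v')$ for at most
$$
   \Lambda:=D^{6L+1}
$$
vertices $v'$, counting $v$ itself.

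We give $\Om$ the product measure for which $\om_z=\min(\xi_z,L)$, with independent exponential variables $\xi_z$ of rate $\lambda$.

\begin{lemma}\label{lem:small}
There exists $n_0=n_0(D,c)$ such that for each $n\geq n_0$ and a suitable $\eps$ we have $\PP(A_v)\leq1/(e\Lambda)$ for all $v\in Y$.
\end{lemma}

\begin{proof}
The probability that $\xi_z>L$ for some $z\in Z(v)$ is at most $D^{3L+1}D^{-10L}$. Outside this event, $\om=\xi$ on $Z(v)$.

Fix a tuple $y$ as in~\eqref{eq:ordered}. In the coordinates $q_i=p_i+\dots+p_n$ we have
$$
   f_z:=\sum_ip_i\,d(y_i,z)=d(y_0,z)+\sum_{i=1}^nq_i\bigl(d(y_i,z)-d(y_{i-1},z)\bigr).
$$
So Lemma~\ref{lem:ties} applies with $Z=Z(v)$ and $\ell_i=d(y_{i-1},y_i)$. Since $\ell_1\cdots\ell_n\leq(L/n)^n$, it gives the bound
$$
   \beta_n:=(\lambda c)^n(n+1)^{(n+1)/2}/n!.
$$
Consider the event that, at some point of the simplex, $n+1$ of the numbers $\xi_z-f_z$ differ from their maximum by less than $\eps$. By compactness, it decreases to the event of Lemma~\ref{lem:ties} as $\eps\to0$. So its probability is at most $2\beta_n$ for small $\eps$. This probability depends only on the integer matrix $(d(y_i,z))$, for which there are finitely many possibilities once $n$ is fixed. Thus one $\eps$ works for all $v$ and $y$.

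A tuple as in~\eqref{eq:ordered} is determined by an edge path of length at most $L$ from $v$ and a nondecreasing sequence of $n$ times in $\{0,\dots,L\}$. So there are at most $D^{L+1}2^{L+n}$ such tuples, and
$$
   \Lambda\,\PP(A_v)\leq D^{2-L}+D^{7L+2}\,2^{L+n+1}\beta_n.
$$
The right hand side tends to zero as $n\to\infty$, because $L=cn$ and $\beta_n^{1/n}\to0$.
\end{proof}

\subsection{An invariant measure}

From now on we fix $n\geq n_0$ and $\eps$ as in Lemma~\ref{lem:small}. We use the local lemma in the following form, which is the symmetric case of~\cite[Theorem 1.2]{MT}.

\begin{theorem}[Moser and Tardos~\cite{MT}]\label{thm:MT}
Consider finitely many events, each determined by finitely many members of a family of independent random variables. Suppose that each event shares variables with at most $\Lambda-1\geq1$ others and has probability at most $1/(e\Lambda)$. Starting from a random assignment, repeatedly select an event that occurs, by an arbitrary and possibly random rule, and resample its variables. Then each event is selected at most $1/(\Lambda-1)$ times in expectation.
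\end{theorem}

The next lemma is an instance of the measurable local lemma, cf.~Bernshteyn~\cite{Bernshteyn}. We deduce it directly from Theorem~\ref{thm:MT}.

\begin{lemma}\label{lem:measure}
There exists an $H$-invariant Borel probability measure $\nu$ on $\Om$ with $\nu(A_v)=0$ for all $v\in Y$.
\end{lemma}

\begin{proof}
We define random points $\om^0,\om^1,\dots$ of $\Om$, where $\om^0$ has the product distribution. In round $j\geq0$ each vertex receives a fresh independent label, uniformly distributed in $[0,1]$. Call $v$ {\em active} if $\om^j\in A_v$ and the label of $v$ exceeds that of every $v'\neq v$ with $Z(v')\cap Z(v)\neq\emptyset$. The balls $Z(v)$ of active vertices are pairwise disjoint. We obtain $\om^{j+1}$ by resampling all coordinates in these balls. The law of each $\om^j$ is $H$-invariant.

Fix $v$ and $k$. Modify the process, keeping the same random input, by forbidding vertices at distance more than $6Lk$ from $v$ to be active. The coordinates in a ball $Z(v')$ are only affected by active vertices within distance $6L$ of $v'$. By induction on $j$, the two processes therefore have the same active vertices in round $j$ within distance $6L(k-j)$ of $v$.

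If the active vertices of each round are treated one after another, the modified process becomes an initial part of a run as in Theorem~\ref{thm:MT}. Hence the expected number of rounds $j<k$ in which $v$ is active is at most $1$. On the other hand, $v$ is active in round $j$ with probability at least $\PP(\om^j\in A_v)/\Lambda$. So the average $\nu_k$ of the laws of $\om^0,\dots,\om^{k-1}$ satisfies $\nu_k(A_v)\leq\Lambda/k$ for all $v$.

The space $\Om$ is compact and metrizable, so a subsequence of $(\nu_k)$ converges weakly to an invariant probability measure $\nu$. Since $A_v$ is open, $\nu(A_v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Let $y$ be a tuple of degree $m$ in $F^{n,L}$. For $\om\in\Om$ and $p\in\Delta^m$, let $\mu_\om(y,p)\in E_0(Y)$ be the average of the vertices $z$ with $u_z(p)=u(p)$. This construction is compatible with passing to faces.

Write the $k$-fold barycentric subdivision of $\Delta^m$ as a chain $\sum\pm(p^0,\dots,p^m)$ of affine simplices. Here $k$ is the same for all $m$, and so large that $L\|p^i-p^0\|_1<\eps/2$ when $m=n$. We define
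$$
   \Phi_\om(y):=\sum\pm\Alt\bigl(\mu_\om(y,p^0)*\dots*\mu_\om(y,p^m)\bigr).
$$
Subdivision commutes with the boundary, and $\p\mu_\om(y,p)=1$. So by~\eqref{eq:Leibniz}, $\Phi_\om$ is a chain map extending the identity in degree $-1$. Moreover, $\Phi_{h\om}(hy)=h\Phi_\om(y)$ for $h\in H$.

Suppose that $\om$ lies in none of the sets $A_v$, and let $m=n$. Some permutation of $y$ satisfies~\eqref{eq:ordered}, so at most $n$ vertices $z$ satisfy $u_z(p^0)>u(p^0)-\eps$. By~\eqref{eq:Lip}, these include all vertices occurring in any $\mu_\om(y,p^i)$. Thus $\Alt$ is only applied to tuples with a repeated entry, and $\Phi_\om(y)=0$.

The chain $\Phi_\om(y)$ is supported on tuples in the finite set $Z(y_0)$, and its coefficients are bounded Borel functions of $\om$. Hence $\int\Phi_\om\,d\nu(\om)$ is an equivariant chain map with real coefficients which vanishes in degree $n$. Applying a $\Q$-linear retraction $\R\to\Q$ to its coefficients gives $\Phi$.
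\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cyclic homology with weights}\label{sec:cyclic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now formulate a condition on a group under which every periodic class has representatives of linear length. Throughout, $G$ is a finitely generated group with a word metric $d$.

\subsection{Straightenings}

A {\em gauge} on $G$ is a left invariant function $\delta:G\times G\to[0,\infty)$ which vanishes on the diagonal, satisfies the triangle inequality, and obeys $d\leq\kappa(\delta+1)$ for some constant $\kappa$. It need not be symmetric. After enlarging $\kappa$ we also have $\delta\leq\kappa d$. For a tuple $x$ of degree $m$ and $K\geq0$ we define
\begin{gather*}
   \|x\|:=\sum_{i=1}^m\delta(x_{i-1},x_i),\\
   \EE(x,K):=\{z\in G\mid\delta(x_0,z)+\delta(z,x_m)\leq\|x\|+K\}.
\end{gather*}
Thus $\EE(x,K)$ is an ellipse with foci $x_0$ and $x_m$. For $m\geq1$ the triangle inequality gives
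\begin{equation}\label{eq:faces}
   \EE(\p_ix,K)\subset\EE(x,K),\qquad 0\leq i\leq m.
\end{equation}

\begin{definition}
A {\em straightening} of $G$ consists of a gauge, a morphism $\psi:E(G)\to E(G)$, and constants $K_m$ with the following property. For each tuple $x$ of degree $m$, every tuple occurring in $\psi(x)$ has $d$-diameter at most $K_m$ and all its entries in $\EE(x,K_m)$.
\end{definition}

No condition is placed on the growth of $K_m$, or on the number of terms in $\psi(x)$. In finite dimension we nevertheless obtain a contraction with a single constant.

\begin{lemma}\label{lem:contraction}
Suppose that $G$ has a straightening and $\cd_\Q G\leq r$. Then there exist a constant $K$ and equivariant maps $h:E_m(G)\to E_{m+1}(G)$ such that

(a) $\p h+h\p=\id$ in all degrees $m>r$;

(b) every tuple $x'$ occurring in $h(x)$ has the same last entry as $x$ and satisfies
$$
   \delta(x_0,x'_0)+\|x'\|\leq\|x\|+K.
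$$
\end{lemma}

\begin{proof}
Factoring through a projective resolution of length $r$ gives a morphism $\pi:E(G)\to E(G)$ which vanishes in degrees $>r$. Put $f:=\pi\psi$. There are only finitely many $G$-orbits of tuples of degree $i\leq r$ and diameter at most $K_i$. So there exists $R$ such that, for each $x$ of degree $i\leq r$, every tuple $y$ in $f(x)$ has all its entries within $d$-distance $R$ of a single point of $\EE(x,K_i)$. It follows that
\begin{equation}\label{eq:f}
   \delta(x_0,y_0)+\|y\|+\delta(y_i,x_i)\leq\|x\|+K,
\end{equation}
where $K:=\max_{i\leq r}K_i+(2r+2)\kappa R$.

For $x$ of any degree $m\geq0$, write $x^{\leq i}=(x_0,\dots,x_i)$ and $x^{\geq i}=(x_i,\dots,x_m)$, and define
$$
   h(x):=\sum_{i=0}^m(-1)^if(x^{\leq i})*x^{\geq i}.
$$
Only the terms with $i\leq r$ are nonzero, so (b) follows from~\eqref{eq:f}. By~\eqref{eq:Leibniz},
$$
   \p h(x)=\sum_i(-1)^if(\p x^{\leq i})*x^{\geq i}-\sum_if(x^{\leq i})*\p x^{\geq i}.
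$$
The terms in which a copy of $x_i$ is deleted from the $i$-th summand telescope to $x-f(x)$. The remaining terms add up to $-h(\p x)$. Hence $\p h+h\p=\id-f$, which proves (a).
\end{proof}

\subsection{The cyclic module of an element}

We recall some facts from~\cite[Sections 2.1, 2.2 and 2.5]{Loday}. A cyclic $\Q$-vector space $C$ has anticommuting differentials $b$ and $B$ of degrees $-1$ and $+1$. Here $b$ is the alternating sum of the faces, and $B$ is a linear combination of composites of degeneracies and cyclic operators $t_m$. A class in $HC_m(C)$ is represented by a sequence
\begin{equation}\label{eq:cycle}
   (c_m,c_{m-2},\dots),\qquad c_j\in C_j,\qquad bc_j+Bc_{j-2}=0,
\end{equation}
and $S$ drops the first entry. Sending such a sequence to $c_m$ identifies $HC_*(C)$ with the homology of Connes' complex $C^\lambda_m:=C_m/(1-(-1)^mt_m)C_m$. Finally, there is Connes' exact sequence
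$$
   \cdots\to HH_m(C)\to HC_m(C)\stackrel{S}\to HC_{m-2}(C)\stackrel{B}\to HH_{m-1}(C)\to\cdots.
$$

Let $g\in G$ have infinite order, and abbreviate $N:=N_g$. Let $X_m$ be the space of $\langle g\rangle$-coinvariants of $E_m(G)$. It is a free $\Q N$-module. Deleting and repeating entries, together with
$$
   t_m(x_0,\dots,x_m):=(g^{-1}x_m,x_0,\dots,x_{m-1}),
$$
makes $X$ a cyclic $\Q N$-module with $b=\p$.

Let $Y:=\langle g\rangle\backslash G$ be the quotient of the Cayley graph, and write $x\mapsto\bar x$ for the projection. The graph $Y$ is connected and has bounded valence, and $N$ acts on it freely on vertices. The following lemma is an explicit form of Burghelea's isomorphism~\cite{Burghelea}, with coefficients.

\begin{lemma}\label{lem:Burghelea}
For every right $\Q N$-module $M$, the map $\pr(x):=\Alt(\bar x)$ induces an isomorphism
$$
   HC_*(M\otimes_NX)=H_*(M\otimes_NX^\lambda)\stackrel{\cong}\longrightarrow H_*(M\otimes_NE(Y))=H_*(N;M).
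$$
\end{lemma}

\begin{proof}
The complex $(X,b)$ computes the rational homology of $\langle g\rangle\cong\Z$. So $HH_*(X)$ is $\Q$ in degrees $0$ and $1$, with generators $(1)$ and $(g^{-1},1)$, and zero otherwise. The chain $B(1)=(g^{-1},1)+(1,1)$ is homologous to the second generator. Connes' exact sequence now shows that $HC_m(X)=0$ for all $m>0$.

Each $X_m^\lambda$ is a direct summand of $X_m$, so $X^\lambda$ is a projective resolution of $\Q$ over $\Q N$. A cyclic permutation of $m+1$ entries has sign $(-1)^m$, so $\pr$ descends to a morphism $X^\lambda\to E(Y)$. As a morphism between projective resolutions, it is an equivariant homotopy equivalence.
\end{proof}

\subsection{Inverting the periodicity operator}

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group with a straightening and with $\cd_\Q G=r<\infty$. Then $\hd_\Q N_g\leq r-1$ for every $g\in G$ of infinite order. In particular, $G$ and all its subgroups satisfy Burghelea's conjecture.
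\end{theorem}

\begin{proof}
Let $M$ be a right $\Q N$-module, $C:=M\otimes_NX$, and $m\geq r$. By Lemma~\ref{lem:Burghelea}, we have to show that $HC_m(C)=0$.

Define the {\em weight} of a tuple $x$ of degree $j$ by
$$
   w(x):=\|x\|+\delta(x_j,gx_0).
$$
It is unchanged by the action of $C_g$, by $t_j$, and by repeating an entry. We say that a chain in $C$ has weight at most $w$ if it is a sum of terms $\mu\otimes x$ with $w(x)\leq w$. Then $B$ does not increase weights.

The map $h$ of Lemma~\ref{lem:contraction} is equivariant and hence acts on $C$. It increases weights by at most $K$, because every tuple $x'$ in $h(x)$ satisfies
$$
   w(x')=\|x'\|+\delta(x_j,gx_0')\leq\|x'\|+\delta(x_j,gx_0)+\delta(x_0,x_0')\leq w(x)+K.
$$

Represent a class $\alpha\in HC_m(C)$ as in~\eqref{eq:cycle}, and let $w_0$ bound the weight of $c_m$. We extend the sequence upwards by
$$
   c_{j+2}:=-hBc_j,\qquad j=m,m+2,\dots.
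$$
Inductively, $bBc_j=-Bbc_j=B^2c_{j-2}=0$. Since $Bc_j$ has degree $j+1>r$, Lemma~\ref{lem:contraction}(a) gives $bc_{j+2}+Bc_j=0$. So for $n=m+2k$, the sequence $(c_n,c_{n-2},\dots)$ represents a class $\alpha_k\in HC_n(C)$ with $S^k\alpha_k=\alpha$, and $c_n$ has weight at most $w_0+kK$.

Consequently, every tuple in the cycle $\pr(c_n)$ has length at most
$$
   \kappa(w_0+kK+n)\leq cn,
$$
for an integer $c$ that does not depend on $k\geq1$. For large $k$, Corollary~\ref{cor:vanish} shows that $\pr(c_n)$ represents zero in $H_n(N;M)$. By Lemma~\ref{lem:Burghelea} this means that $\alpha_k=0$, and therefore $\alpha=0$.

For a subgroup of $G$ containing $g$, the corresponding quotient of the centralizer is a subgroup of $N_g$. It obeys the same bound, so its inverse limit $T_*(g)$ vanishes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geodesics and rewriting systems}\label{sec:applications}
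%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to construct straightenings. We do so by induction on the degree, defining $\psi(x)$ for the tuples with $x_0=1$ and extending by equivariance.

\subsection{Geodesic combings}

\begin{definition}
A {\em geodesic combing} of $G$ consists of a gauge $\delta$, a constant $k$, and for each $a\in G$ a sequence $\gamma_a:\N_0\to G$ which starts at $1$ and is eventually equal to $a$, such that for all $a,a',s,s'$
\begin{gather}
   d\bigl(\gamma_a(s),\gamma_{a'}(s')\bigr)\leq k\bigl(d(a,a')+|s-s'|\bigr),\label{eq:fellow}\\
   \delta(1,\gamma_a(s))+\delta(\gamma_a(s),a)\leq\delta(1,a)+k.\label{eq:geodesic}
\end{gather}
\end{definition}

\begin{example}
(a) An automatic structure consisting of geodesic words gives a geodesic combing with $\delta=d$, since~\eqref{eq:fellow} follows from the fellow traveller property~\cite{Epstein}. This covers all shortlex automatic groups. Biautomaticity is not required.

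(b) Let $G$ act isometrically, metrically properly and coboundedly on a space with a conical geodesic bicombing and a base point $o$. Let $\delta(x,y)$ be the distance from $xo$ to $yo$. Approximating the chosen unit speed geodesics from $o$ by orbit points gives a geodesic combing. This applies to injective metric spaces~\cite{Lang}, and hence to hierarchically hyperbolic groups~\cite{HHP}.
\end{example}

\begin{proposition}\label{prop:combing}
A group with a geodesic combing has a straightening.
\end{proposition}

\begin{proof}
Let $\psi$ be the identity in degrees $-1$ and $0$, with $K_0=0$. Let $x$ have degree $m\geq1$ and $x_0=1$. By induction and~\eqref{eq:faces}, the cycle $\zeta:=\psi(\p x)$ consists of tuples of diameter at most $K_{m-1}$ with entries in $\EE(x,K_{m-1})$.

The chain maps $\Gamma_s$ and $\Gamma_{s+1}$ induced by $a\mapsto\gamma_a(s)$ and $a\mapsto\gamma_a(s+1)$ are homotopic via
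$$
   P_s(y_0,\dots,y_j):=\sum_i(-1)^i\bigl(\gamma_{y_0}(s),\dots,\gamma_{y_i}(s),\gamma_{y_i}(s+1),\dots,\gamma_{y_j}(s+1)\bigr).
$$
Choose $s_0$ with $\Gamma_{s_0}\zeta=\zeta$, and choose $\eta$ in the acyclic complex $E(\{1\})$ with $\p\eta=\Gamma_0\zeta$. Then
$$
   \psi(x):=\eta+\sum_{s<s_0}P_s\zeta
$$
has boundary $\zeta$. By~\eqref{eq:fellow}, its tuples have diameter at most $k(K_{m-1}+1)$. Each of their entries has the form $z=\gamma_a(s)$ with $a\in\EE(x,K_{m-1})$, and~\eqref{eq:geodesic} gives
$$
   \delta(1,z)+\delta(z,x_m)\leq\delta(1,a)+k+\delta(a,x_m)\leq\|x\|+K_{m-1}+k.
$$
So we can take $K_m:=(k+1)(K_{m-1}+1)$.
\end{proof}

Together with Theorem~\ref{thm:main} this yields

\begin{corollary}\label{cor:combing}
Let $G$ have a geodesic combing and finite rational cohomological dimension. Then $G$ satisfies~\eqref{eq:main} and Burghelea's conjecture. In particular, this holds for every shortlex automatic group with a finite classifying space. \hfill$\square$
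\end{corollary}

\subsection{Uniquely geodesic spaces}

If geodesics are unique, then continuity can replace the fellow traveller property.

\begin{proposition}\label{prop:unique}
Let $G$ act isometrically, properly and cocompactly on a proper metric space $U$ in which any two points are joined by a unique geodesic. Then $\cd_\Q G<\infty$, and $G$ satisfies~\eqref{eq:main} and Burghelea's conjecture.
\end{proposition}

\begin{proof}
Fix $o\in U$. By the \v Svarc--Milnor lemma, $\delta(x,y):=d_U(xo,yo)$ is a gauge. Geodesics in $U$ depend continuously on their endpoints~\cite[Section I.3]{BH}. So the set
$$
   U(x):=\{p\in U\mid d_U(x_0o,p)+d_U(p,x_mo)\leq\|x\|\}
$$
contracts along geodesics to $x_0o$. As in~\eqref{eq:faces}, we have $U(\p_ix)\subset U(x)$. By induction we find a morphism from $E(G)$ to the singular chain complex of $U$ which sends each $x$ to a chain in $U(x)$.

Compose this with the retraction onto chains of singular simplices of diameter at most $1$, defined by the least necessary number of barycentric subdivisions as in~\cite[Proposition 2.21]{Hatcher}. This retraction commutes with isometries and does not enlarge supports. Finally, choose $R$ such that every point of $U$ is within distance $R$ of $Go$. For $p\in U$ let $\mu(p)\in E_0(G)$ be the average of all $a$ with $d_U(ao,p)\leq R$. Send a singular simplex with vertices $p_0,\dots,p_m$ to $\mu(p_0)*\dots*\mu(p_m)$.

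The composite is a straightening $\psi$ whose constants $K_m$ do not depend on $m$. Sets of bounded diameter in $G$ have bounded size, so the morphism $\Alt\circ\psi$ vanishes in all large degrees. It is homotopic to the identity, hence $\cd_\Q G<\infty$ and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Rewriting systems}

A {\em finite complete rewriting system} for $G$ is a finite presentation of $G$ as a monoid, with relations read as rules $V\to V'$, such that every sequence of rewritings terminates and every element of $G$ is represented by exactly one irreducible word. We call it {\em nonincreasing} if the letters can be given positive sizes such that no rule increases the total size of a word. This includes every system compatible with a shortlex or weighted shortlex order.

Fix such a system. We scale the sizes of the letters to lie in an interval $[1,a]$, and choose an integer $l\geq1$ bounding the number of letters in the left hand side of a rule. Let $d$ be the word metric defined by the letters and their inverses. Let $\delta(x,y)$ be the size of the irreducible word for $x^{-1}y$. This is the least size of any word for $x^{-1}y$, so $\delta$ is a gauge with $d\leq\delta$.

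For a tuple $x$ of degree $m$, let $\LL(x)$ be the set of all tuples $y=(y_0,\dots,y_j)$, $j\geq0$, with
$$
   \delta(x_0,y_0)+\|y\|+\delta(y_j,x_m)\leq\|x\|.
$$
Let $\LL(x,R)\subset\LL(x)$ be defined by the further condition $\|y\|\leq R$. By the triangle inequality, both are simplicial sets, the entries of their tuples lie in $\EE(x,0)$, and $\LL(\p_ix)\subset\LL(x)$. The next lemma is a version of the Anick--Groves--Squier theorem~\cite{Anick,Brown} which keeps track of sizes and positions.

\begin{lemma}\label{lem:Anick}
For each tuple $x$ of degree $m\geq1$, the reduced homology of $\LL(x,alm)$ vanishes in degree $m-1$.
\end{lemma}

\begin{proof}
The set $\LL(x)$ is closed under $y\mapsto(x_0)*y$, so it is acyclic. It therefore suffices to show that $H_m\bigl(\LL(x),\LL(x,alm)\bigr)=0$. We compute this group with normalized chains. These have a finite basis, consisting of the tuples $y\in\LL(x)$ with $\|y\|>alm$ and no two consecutive entries equal.

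To such a tuple of degree $j$ we associate the word $W=W_1\cdots W_j$, where $W_i$ is the irreducible word for $y_{i-1}^{-1}y_i$. It has size $\|y\|$, hence more than $lm$ letters. Filter the complex by the size of $W$ and, for equal size, by the maximal length of a sequence of rewritings starting from $W$. The faces $\p_0$ and $\p_j$ lower the size. An inner face $\p_i$ preserves the pair $(y_0,W)$ if $W_iW_{i+1}$ is irreducible. Otherwise it is degenerate or lowers the filtration. So the associated graded complex is a direct sum over pairs $(y_0,W)$, and it is enough to show that each summand has no homology in degree $m$.

Fix $(y_0,W)$, and let $\Sigma$ be the full simplex on the gaps between consecutive letters of $W$. It has at least $lm$ vertices. For each occurrence $J$ of a left hand side in $W$, let $\Sigma_J\subset\Sigma$ be the face spanned by the gaps which are not inside $J$. Membership in $\LL(x)$ depends only on $(y_0,W)$. So the tuples of degree $j$ in our summand correspond exactly to the sets of $j-1$ gaps which cut $W$ into irreducible words. These are the faces of $\Sigma$ of dimension $j-2$ which lie in no $\Sigma_J$.

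If $W$ is irreducible, then the summand is, up to sign and a shift of degree, the augmented chain complex of $\Sigma$, which is acyclic. Otherwise its homology in degree $j$ is $H_{j-2}(\Sigma,\Sigma')$, where $\Sigma':=\bigcup_J\Sigma_J$. Each $\Sigma_J$ omits at most $l-1$ vertices, so any $m$ of these faces have a common vertex. By the nerve theorem, the reduced homology of $\Sigma'$ vanishes in degrees $\leq m-2$. Thus $H_i(\Sigma,\Sigma')=0$ for $i\leq m-1$, which includes the required case $i=m-2$.
\end{proof}

\begin{theorem}\label{thm:rewriting}
Let $G$ be a group with a nonincreasing finite complete rewriting system. Then $\cd_\Q G<\infty$, and $G$ satisfies~\eqref{eq:main} and Burghelea's conjecture.
\end{theorem}

\begin{proof}
We construct a morphism $\psi$ which sends each tuple $x$ of degree $m$ to a chain in $\LL(x,alm)$. In degree $0$ we take the identity. For $m\geq1$, the cycle $\psi(\p x)$ lies in $\LL(x,alm)$ by induction, and it bounds there by Lemma~\ref{lem:Anick}.

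Every tuple $y$ in $\psi(x)$ has its entries in $\EE(x,0)$ and satisfies
$$
   \ell(y)\leq\|y\|\leq alm.
$$
So $\psi$ is a straightening. Moreover, for an integer $c\geq al$ and every $n$, it maps all chains of degree at most $n$ into $F^{n,cn}$.

Apply Theorem~\ref{thm:compress} to the action of $G$ on its Cayley graph, with $n=n_0$. The composite $\Phi\psi$ is defined in degrees $\leq n$ and vanishes in degree $n$. Hence it extends by zero to a morphism $E(G)\to E(G)$. This morphism is homotopic to the identity, so $H^j(G;M)=0$ for all $j\geq n$ and all $\Q G$-modules $M$. Thus $\cd_\Q G<n$, and the remaining assertions follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:Thompson}
A group containing free abelian subgroups of arbitrarily large rank has no nonincreasing finite complete rewriting system, on any generating set. In particular, this holds for Thompson's groups $F$, $T$ and $V$.
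\end{corollary}

\begin{proof}
A group containing $\Z^n$ has rational cohomological dimension at least $n$. The group $F$ contains $\Z^n$ for every $n$, generated by elements with disjoint supports, and $F\subset T\subset V$.
\end{proof}

\begin{remark}\label{rem:limits}
(a) Rational coefficients are needed for the dimension bound in Theorem~\ref{thm:rewriting}. The multiplication table of a nontrivial finite group gives a nonincreasing finite complete rewriting system, and the integral cohomological dimension of such a group is infinite.

(b) The proof of Theorem~\ref{thm:main} depends on the error in Lemma~\ref{lem:contraction}(b) being additive. For a combing by quasigeodesics, such as that of a general automatic group, our construction only gives a multiplicative bound. For a general group with a finite classifying space, it gives a bound in terms of filling functions. In either case the chains $c_n$ need not have linear length, and Corollary~\ref{cor:vanish} does not apply.
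\end{remark}

\end{document}
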